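\documentclass[prl,aps,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Limit law for the separation of heavy particles in synthetic turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two heavy particles drifting through a Gaussian incompressible flow with Kolmogorov scaling in space and time. We prove that, as the viscous scale and the initial distance vanish, the separation at short times is distributed as $(Dt^3)^3\bm\Xi$. The coefficient $D$ is explicit, and the random vector $\bm\Xi$ depends neither on the initial conditions nor on the shape of the eddies. Its root mean square is below $5\cdot10^{-9}$, far from the dimensional estimate. We also obtain the exact asymptotics of the finite-time Lyapunov exponent. After averaging over the drift, the $t^9$ law fails for all moments of order one and higher: the mean square separation is at least of order $t^{15}$, rather than $t^{18}$.
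\end{abstract}

\maketitle

In the classical picture of turbulent dispersion, two fluid particles separate as $t^{3/2}$ however close they were at first \cite{Richardson,review}. Particles with a relaxation time $\tau$ approach this law at $t\gg\tau$. At shorter times they cross the small eddies instead of following them. Fouxon and Horvai \cite{FH} argued that this drift turns the force difference on a pair into white noise. From scaling estimates they obtained a Lyapunov exponent that decays with the Stokes number as ${\rm St}^{-5/6}$, and the separation law $R\sim l_\tau(t/\tau)^9$, where $l_\tau$ is the size of eddies with turnover time $\tau$. The replacement by white noise was not controlled, and explosive separation was assumed. The prefactor and the distribution of $R$ remained undetermined. In this Letter we solve the short-time problem for a Gaussian flow, starting from the nonlinear equations of motion. The exponent $9$ is confirmed for typical pairs, and we identify the whole limit law, Eq.~\eqref{main}. Two consequences correct the picture of \cite{FH}. The prefactor is smaller than estimated by at least about seven orders of magnitude, Eq.~\eqref{rms}, and the moments averaged over the drift do not follow the $t^9$ law, Eq.~\eqref{anomaly}.

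Most of the theory of inertial pairs takes the flow to be white in time from the outset \cite{BCHT,GM}. Dispersion in real turbulence was simulated in \cite{DNS}, and the decorrelating effect of drift was used for settling particles in \cite{settling}. On the rigorous side, the diffusion limit is classical for a weak, smooth random force \cite{KP}. Ergodicity of the smooth white-noise model was proved in \cite{GHW}. The scalar equation $\ddot X=|X|^{\xi/2}\dot W$ with $0<\xi<2$ has solutions that leave the origin \cite{Gomez}. For tracers in rough multiscale fields, Ref.~\cite{CHR} proves uniqueness away from stagnation points when the H\"older exponent exceeds $1/2$. Below $1/2$ it gives upper bounds on the separation and specially constructed explosive examples. We know of no earlier limit theorem for inertial pairs in a rough flow with finite correlation time. Like \cite{CHR}, we use eddies of finite range and treat the coordinate along the drift as time, and we use the corrector method \cite{Kushner}. The new ingredients are a corrector that makes the Langevin equation exact up to Lipschitz terms, and an explicit Lyapunov function valid in both the viscous and the inertial range.

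We take the flow to be a superposition of eddies with sizes between the viscous scale $\eta>0$ and $1$,
\begin{equation}
\bm u(\bm x,t)=\int_{\eta<\ell<1}\ell^h K\Big(\frac{\bm x-\bm y}{\ell},\frac{t-t'}{\ell^z}\Big)\bm W(d\ell\,d\bm y\,dt').
\label{flow}
\end{equation}
Here $\bm x\in\mathbb R^3$ and $\bm W$ is a vector Gaussian white noise of intensity $\ell^{-4-z}d\ell\,d\bm y\,dt'$. The matrix $K\not\equiv0$ is smooth, has compact support and divergence-free columns, and vanishes for $|\bm x|\ge1$. It obeys $K(O\bm x,t)=OK(\bm x,t)O^T$ for orthogonal $O$. We assume $0<h<1/2$ and $0\le z<1/2+2h/3$, which includes the Kolmogorov (K41) values $h=1/3$, $z=2/3$. We write
\[
\xi=1+2h,\qquad \alpha=\frac3{1-2h},\qquad \gamma=\frac1{2\alpha-2},
\]
so that $\alpha=9$ in K41. Each particle obeys
\begin{equation}
\ddot{\bm x}=\bm u(\bm x,t)/\tau+\bm f(\bm x,\dot{\bm x},t),
\label{Newton}
\end{equation}
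with $\bm f$ deterministic and locally Lipschitz. Stokes drag corresponds to $\bm f=-\dot{\bm x}/\tau$, and gravity may be added. The eddies in Eq.~\eqref{flow} do not advect each other, so the drift is simply the particle velocity. To compare with \cite{FH}, one identifies the outer scale with $l_\tau$, so that ${\rm St}\sim\eta^{-2/3}$.

The first particle starts from the origin with velocity $w\bm e_1$, $w>0$. The second has relative position $\bm R(t)$ and relative velocity $\bm V(t)$, with $\bm R(0)\perp\bm e_1$ and $|\bm R(0)|=r_0>0$. All limits are taken along sequences of deterministic $\eta$, $w$, $\bm R(0)$, $\bm V(0)$ such that $w$ is bounded above and
\begin{equation}
\frac{t_0}{w}\to0,\qquad |\bm V(0)|\le C\frac{r_0}{t_0},\qquad \frac{\eta}{r_0}\le\Big(\frac w{t_0}\Big)^{C},
\qquad\text{where } t_0=\big[w(r_0+\eta)^{1-2h}\big]^{1/3}.
\label{hyp}
\end{equation}
Accelerations are of order one, so $w$ is also the time over which the drift changes. At fixed $w$, the conditions say that $\eta$ and $r_0$ vanish, that the initial motion is not ballistic, and that $r_0$ exceeds some power of $\eta$. We allow $w\to0$ because we shall need it for the moments. By a change of the time unit we may assume $w\le1$. The letters $C,c$ denote positive constants that are uniform along the sequence, and $A\asymp B$ means $cB\le A\le CB$.

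The covariance that will govern the pair is
\begin{equation}
{\cal D}(\bm r)=\frac1{w\tau^2}\int_{-\infty}^\infty\big\langle\delta\bm u(\sigma\bm e_1)\otimes\delta\bm u(\bm0)\big\rangle\,d\sigma,
\qquad \bm r\perp\bm e_1,
\label{cov}
\end{equation}
where $\delta\bm u(\bm x)=\bm u(\bm x+\bm r,0)-\bm u(\bm x,0)$. In this definition we extend the integral over $\ell$ to infinity, which is possible since $h<1/2$. The spectrum of $\bm u$ is proportional to $\delta_{ij}-k_ik_j/k^2$, and integration over $\sigma$ restricts it to the plane $k_1=0$. Averaging over directions in this plane gives ${\cal D}={\rm diag}(a,b,a+b)$ in the basis $(\hat{\bm r},\bm e_1\times\hat{\bm r},\bm e_1)$, where
\[
\left.\begin{matrix}a(r)\\ b(r)\end{matrix}\right\}=\frac1{w\tau^2}\int_\eta^\infty\frac{d\ell}{\ell}\,\ell^\xi\int\varrho(dk)\,[1-J_0\mp J_2](kr/\ell).
\]
Here $J_n$ are Bessel functions and $\varrho$ is a rapidly decaying positive measure determined by $K$. Hence $wa\asymp r^2(r+\eta)^{\xi-2}$ and $b=(ra)'$. The substitution $\ell\to r\ell$ shows that $a/r^\xi$ is nondecreasing, so $b\ge(1+\xi)a$. Also $b\le3a$, because $J_0+2J_2\le1$. For arguments up to $7$ this inequality follows from $J_0+2\sum_{n\ge1}J_{2n}=1$ and the positivity of $J_4,J_6,\dots$. For larger arguments $|J_0|,|J_2|<0.31$. Thus
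\begin{equation}
\beta(r)\equiv b/3a\in[2/3,1].
\label{beta}
\end{equation}
Inserting the isotropic form of the correlation tensor in Eq.~\eqref{cov} and integrating by parts, we also find
\[
a(r)=\frac1{w\tau^2}\int_0^\infty\big[S_2(\sqrt{\sigma^2+r^2})-S_2(\sigma)\big]d\sigma,
\]
where $S_2$ is the longitudinal structure function. At $r\ll\eta$ this gives $a\simeq D_\eta r^2$ and $b\simeq3a$, as in \cite{FH}. At $\eta=0$, where $S_2=c_2r^{2h}$, it gives $a=Dr^\xi$ and $b=(1+\xi)a$. The coefficients are
\begin{equation}
D_\eta=\frac1{2w\tau^2}\int_0^\infty\frac{S_2(\sigma)}{\sigma^2}d\sigma,\qquad
D=\frac{h\sqrt\pi\,\Gamma(1/2-h)}{(1+2h)\Gamma(1-h)}\,\frac{c_2}{w\tau^2}.
\label{D}
\end{equation}

We begin with a single particle and absorb $1/\tau$ into $K$. We use $s=x_1/w^2$ as the independent variable and set
\[
\bm q=(-t/w,\;x_2/w^2,\;x_3/w^2),\qquad \bm P=d\bm q/ds=(-w,\dot x_2,\dot x_3)/\dot x_1.
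\]
Splitting $\bm u=\bm u_<+\bm u_>$ into eddies smaller and larger than $w^2$, we write Eq.~\eqref{Newton} as
\begin{equation}
d\bm P/ds=B(\bm P)\bm u_<(s,\bm q)+\bm F(s,\bm q,\bm P),\qquad \bm F=B(\bm P)(\bm u_>+\bm f).
\label{single}
\end{equation}
The matrix $B$ is independent of $w$, smooth for $|\bm P+\bm e_1|\le1/2$, and equal to the identity at $\bm P=-\bm e_1$.

An eddy $(\ell,\bm y,t')$ cannot be felt before $s=(y_1-\ell)/w^2$. Ordering the noise by this arrival time turns it into a cylindrical Brownian motion $W_s$. The field, and hence the trajectory, is adapted to $W_s$, and $\bm u_<(s,\bm q)=\int_{-\infty}^sk(s-s',\bm q)\,dW_{s'}$ with a deterministic kernel $k$. We define
\[
m(s,\bm q,\bm P)=\int_0^\infty k(s+\sigma,\bm q+\sigma\bm P)\,d\sigma,\qquad
\bm\chi(s,\bm q,\bm P)=B(\bm P)\int_{-\infty}^sm(s-s',\bm q,\bm P)\,dW_{s'}.
\]
This is the impulse that the eddies already met would still deliver along a straight path. Since $(\partial_s+\bm P\cdot\nabla_q)m=-k$, at fixed $\bm q$ and $\bm P$ we have
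\begin{equation}
d\bm\chi=B\,m(0,\bm q,\bm P)\,dW_s-\big[B\bm u_<+\bm P\cdot\nabla_q\bm\chi\big]ds.
\label{chi}
\end{equation}

Unlike $\bm u$, the field $\bm\chi$ is Lipschitz uniformly in $\eta$. To see this, put $\ell'=\ell/w^2$ and $\theta=\ell^{1-z}/w$. The eddies of size $\ell$ enter $m$ as $\ell^h\ell'H$, where
\begin{equation}
H=\int_0^\infty K\Big(\frac s{\ell'}-1+\sigma,\ \frac{w^2\bm q_\perp-\bm y_\perp}{\ell}+\sigma\bm P_\perp,\ \frac{-wq_1-t'}{\ell^z}-\sigma\theta P_1\Big)d\sigma.
\label{H}
\end{equation}
This integral, and those obtained by differentiating $K$ and inserting powers of $\sigma$, are $O[(1+\theta)^{-1}]$. They are supported on a range $O(1+\theta)$ of $t'/\ell^z$, so their $L^2$ norms in the scaled variables are $O[(1+\theta)^{-1/2}]$. A derivative in $\bm q$ costs a factor $(1+\theta)/\ell'$, and a derivative in $\bm P$ costs $1+\theta$. One octave of sizes therefore contributes to $\nabla_q\bm\chi$ and $\nabla_q\nabla_P\bm\chi$ a Gaussian field with standard deviation at most $C\ell^h(1+\theta)^{3/2}$. For $\ell<w^2$ we have $\theta\le\ell^{1/2-z}$, so our condition on $z$ bounds this by a positive power of $\ell$. The same holds for the contributions to $\bm u_<$ and $\bm u_>$. It holds for $\nabla_q\bm u_>$ too, since $\ell^h(w^2/\ell+w/\ell^z)\le\ell^h+\ell^{h+1/2-z}$ for $\ell>w^2$.

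All these fields are H\"older continuous in mean square in $(s,\bm q,\bm P)$, with exponent $1/2$ and constants polynomial in $1/\ell$. By Dudley's entropy bound \cite{Dudley}, taking a supremum costs only a factor $C\sqrt{1+\ln(1/\ell)}$. The sum over octaves converges, so $\langle\sup_{s\le1}\Theta(s)\rangle\le C$, where
\[
\Theta(s)=\sup_{|\bm q|\le1,\ |\bm P+\bm e_1|\le1/2}\big(|\bm u_<|+|\bm u_>|+|\nabla_q\bm u_>|+|\nabla_q\bm\chi|+|\nabla_q\nabla_P\bm\chi|\big).
\]
We fix a large $M$ and a sequence $s_0\to0$, to be chosen later. Let $s_*$ be the smaller of $s_0$ and the first $s\ge0$ with $\Theta\ge M$. Then ${\rm Prob}(s_*<s_0)\le C/M$. From here on constants may depend on $M$, which is sent to infinity last. For $s<s_*$ we have $|d\bm P/ds|\le C$, so both particles stay inside the domain of the supremum, and $\bm F$ is uniformly Lipschitz in $(\bm q,\bm P)$.

We now turn to the pair, and mark the second particle by a tilde. We compare the particles at equal $s$, and evaluate both correctors with the slope $\bm P$ of the \emph{first} particle:
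\[
\bm Q=\tilde{\bm q}-\bm q,\qquad \bm Y=\tilde{\bm P}-\bm P+\bm\chi(s,\tilde{\bm q},\bm P)-\bm\chi(s,\bm q,\bm P).
\]
For $\eta>0$ all fields are smooth in $\bm q$ and $\bm P$, and the paths are $C^1$. The It\^o--Wentzell formula therefore reduces to the chain rule, and Eqs.~\eqref{single} and \eqref{chi} give $d\bm Y=\Sigma\,dW_s+\bm E\,ds$ with
\begin{align*}
\Sigma={}&B(\bm P)\big[m(0,\tilde{\bm q},\bm P)-m(0,\bm q,\bm P)\big],\\
\bm E={}&\big[B(\tilde{\bm P})-B(\bm P)\big]\bm u_<(s,\tilde{\bm q})+\bm F(s,\tilde{\bm q},\tilde{\bm P})-\bm F(s,\bm q,\bm P)
+(\tilde{\bm P}-\bm P)\cdot\nabla_q\bm\chi(s,\tilde{\bm q},\bm P)\\
&+\frac{d\bm P}{ds}\cdot\nabla_P\big[\bm\chi(s,\tilde{\bm q},\bm P)-\bm\chi(s,\bm q,\bm P)\big].
\end{align*}
The rough difference $\bm u_<(s,\tilde{\bm q})-\bm u_<(s,\bm q)$ has cancelled. Every term of $\bm E$ is $O(|\bm Q|+|\bm Y|)$ for $s<s_*$.

Write $\bm Q=(Q_1,\bm r)$ and $\bm Y=(Y_1,\bm p)$. Define $\Sigma_0$ from $\Sigma$ by setting $\tilde q_1=q_1$, $\theta=0$, $\bm P_\perp=0$ and $B=I$, and letting $\ell$ run over $(\eta,\infty)$. By Eq.~\eqref{H}, $\Sigma_0\Sigma_0^*$ is exactly ${\cal D}(\bm r)$, in the units $w^2$ of length and $w$ of time. We estimate each replacement in the squared Hilbert--Schmidt norm, per $d\ell/\ell$:
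\begin{itemize}
\item The first two cost at most $C\ell^{2h}\ell'(\theta|\bm Q|/\ell')^2=C\ell^{\xi-2z}|\bm Q|^2$, which is integrable since $2z<\xi$.
\item The next two cost $Cs_0^2\ell^{2h}\ell'\min(1,r^2/\ell'^2)$, with integral at most $Cs_0^2a(r)$.
\item The sizes $\ell>w^2$ cost $C\ell^{2h}r^2/\ell'$, with integral $Cw^{4h}r^2$.
\end{itemize}
We have shown that for $s<s_*$
\begin{equation}
\begin{gathered}
d\bm Q=\big[\bm Y+O(|\bm Q|)\big]ds,\qquad d\bm Y=\Sigma\,dW_s+O(|\bm Q|+|\bm Y|)\,ds,\\
\Sigma_0\Sigma_0^*={\cal D}(\bm r),\qquad \|\Sigma-\Sigma_0\|\le C\big(s_0\sqrt{a(r)}+|\bm Q|\big).
\end{gathered}
\label{Langevin}
\end{equation}
This is a Langevin description with controlled errors, valid at all scales at once. The second particle crosses a given plane a time $wQ_1$ before the first. In the same units, and for $s<s_*/2$, the equal-time quantities are therefore
\begin{equation}
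\bm R=\bm Q+o(|\bm Q|),\qquad \bm V=\bm Y+o(|\bm Y|)+O(|\bm Q|),\qquad t=s\,[1+o(1)].
\label{equal}
\end{equation}
These relations keep their form if $\bm Q$ and $\bm Y$ are multiplied by a common factor. In the proofs below we keep the time unit $w$, and measure separations and $\eta$ in the unit $(Dw^3)^{\alpha/3}$. Then $D=1$, $a\asymp r^2(r+\eta)^{\xi-2}$ and $t_0\asymp(r_0+\eta)^{1/\alpha}\to0$.

The errors in Eq.~\eqref{Langevin} must be controlled over an unbounded number of scales, on any of which the noise can nearly vanish. For this we introduce
\begin{equation}
N=|\bm p+\phi\hat{\bm r}|^2+\phi^2,\qquad \phi=(ra)^{1/3},\qquad \omega=\phi/r\asymp(r+\eta)^{-1/\alpha}.
\label{N}
\end{equation}
Note that $N\asymp p^2+\phi^2$, and that $N$ is smooth for $\eta>0$. The generator of the transverse motion without error terms is ${\cal L}=\bm p\cdot\nabla_r+\frac12{\cal D}_\perp\!:\!\nabla_p\nabla_p$. We have $a=\omega\phi^2$, and the incompressibility relation $b=(ra)'$ gives $\phi'=\beta\omega$. Let $p_L$ and $p_N$ be the components of $\bm p$ along and across $\bm r$, and put $\zeta_1=(1+p_L/\phi)^2$, $\zeta_2=(p_N/\phi)^2$. Then $N=\phi^2(1+\zeta_1+\zeta_2)$ and
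\[
{\cal L}N=a+b+2\omega(\beta p_L^2+p_N^2)+4\beta\omega\phi p_L=\omega\phi^2(1+\beta+2\beta\zeta_1+2\zeta_2).
\]
It follows that
\[
\frac{{\cal L}\ln N}{\omega}=\frac{1+\beta+2\beta\zeta_1+2\zeta_2}{1+\zeta_1+\zeta_2}-\frac{2(\zeta_1+3\beta\zeta_2)}{(1+\zeta_1+\zeta_2)^2}.
\]
The right side is at most $2$ and is affine in $\beta$. Subtract $1/2$ and multiply by $2(1+\zeta_1+\zeta_2)^2$. At $\beta=1$ the result is $3(1-\zeta_1-\zeta_2)^2+8\zeta_1$. At $\beta=2/3$ it is $(7-8\zeta_2+9\zeta_2^2+5\zeta_1^2+14\zeta_1\zeta_2)/3$. Both are nonnegative, so Eq.~\eqref{beta} yields
\begin{equation}
\omega/2\le{\cal L}\ln N\le2\omega.
\label{key}
\end{equation}
Thus $\ln N$ has a positive drift at every point of phase space. In terms of the rate $\Omega=(\eta^{1/\alpha}+N^\gamma)^{-1}$, Eq.~\eqref{N} and $\phi^2\le N$ also give
\begin{equation}
\omega\ge c\Omega,\qquad a\le C\Omega N,\qquad |\nabla_rN|\le C\omega\sqrt N.
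\label{aux}
\end{equation}

We next transfer this to the true motion. We condition on the noise up to $s=0$ and work on the event $s_*>0$. By Eq.~\eqref{hyp}, the initial value $N_0$ satisfies $N_0\asymp\phi(r_0)^2$, $N_0\ge\eta^C$ and $|\bm Y(0)|^2\le CN_0$. Let $T(L)$ be the first $s$ at which $N=L$, and take $L\to0$ with $L/\phi(r_0)^2\to\infty$. We claim that there is a stopping time $T'\le\min[T(L),s_*]$, with equality with probability tending to one, such that
\begin{gather}
|\bm Q|=o(\sqrt N),\quad |\bm Y|=o(\Omega\sqrt N),\quad \|\Sigma-\Sigma_0\|=o(\sqrt{\Omega N})\qquad\text{for }s<T',\label{small}\\
\langle T'\rangle\le C\big\{L^\gamma+\eta^{1/\alpha}\ln[L/\phi(r_0)^2]\big\},\qquad \big\langle\sup\nolimits_{s\le T'}|\bm Y|^2\big\rangle\le CL.\label{escape}
\end{gather}
The $o$ terms here have deterministic bounds.

Since $N_0\ge\eta^C$, there is a fixed $\nu>0$ such that $\Omega^{-1}\le2N^\nu$ whenever $N_0^2\le N\le1$. Put $\kappa=\nu/4$ and let $\bar N$ be the running maximum of $N$. We define $T'$ as the smallest of $T(L)$, $s_*$, and the first time at which one of the inequalities
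\begin{equation}
N>\bar N^{1+\kappa},\qquad |\bm Y|<\bar N^{1/2-\kappa},\qquad |\bm Q|<\bar N^{1/2+\kappa}
\label{boot}
\end{equation}
fails. They hold initially, because $r_0=\phi/\omega\le CN_0^{1/2+\nu}$. While they hold, $|\bm Q|/\sqrt N\le\bar N^{\kappa/2}$ and $|\bm Y|/(\Omega\sqrt N)\le2\bar N^{\nu-3\kappa/2}$. With Eqs.~\eqref{Langevin} and \eqref{aux} this gives Eq.~\eqref{small}.

By It\^o's formula, the drift of $\ln N$ differs from ${\cal L}\ln N$ by at most
\[
C\Big[\frac{\omega|\bm Q|+|\bm Q|+|\bm Y|}{\sqrt N}+\frac{\|\Sigma-\Sigma_0\|(\|\Sigma\|+\|\Sigma_0\|)}{N}\Big]=o(\omega).
\]
Before $T'$, therefore, $\ln N$ has drift at least $c\Omega$ and variance rate at most $C\Omega$. Consequently $N^{-\mu}$ is a supermartingale for some small $\mu>0$, and $N^n$ has drift at least $cnN^n\Omega$ for each $n>0$. In particular $\eta^{1/\alpha}\ln N+N^\gamma$ has drift at least $c$, which proves the first bound in Eq.~\eqref{escape}. Taking $n=\nu$ and $n=1$ gives, for any $L'\ge N_0$ and $T''=\min[T(L'),T']$,
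\[
\langle T''\rangle\le CL'^{\,\nu},\qquad \Big\langle\int_0^{T''}N\Omega\,ds\Big\rangle\le CL'.
\]
Since $\|\Sigma\|^2\le CN\Omega$, the inequalities of Doob and Gronwall now yield
\begin{equation}
\big\langle\sup\nolimits_{s\le T''}|\bm Y|^2\big\rangle\le CL',\qquad |\bm Q(s)|\le C\big(r_0+s\sup\nolimits_{s'\le s}|\bm Y(s')|\big).
\label{YQ}
\end{equation}
This contains the second bound in Eq.~\eqref{escape}.

It remains to show that Eq.~\eqref{boot} is unlikely to fail. Consider the stage $L_j\le\bar N\le2L_j$, where $L_j=2^jN_0\le L$. The first inequality fails at this stage with probability at most $CL_j^{\kappa\mu}$, by the supermartingale property. The second fails with probability at most $CL_j^{2\kappa}$, by Eq.~\eqref{YQ}. While the second holds, Eq.~\eqref{YQ} shows that the third can fail only at $s\ge cL_j^{2\kappa}$, which has probability at most $CL_j^{\nu-2\kappa}$. The sum over $j$ is $O(L^c)$, and the claim is proved.

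We also need some properties of the limiting equation
\begin{equation}
d\bm Q=\bm Y\,ds,\qquad d\bm Y=\big[{\rm diag}(1,\,1+\xi,\,2+\xi)\big]^{1/2}\,r^{\xi/2}\,d\bm B_s,
\label{limit}
\end{equation}
where $\bm B_s$ is a standard Brownian motion and the matrix is written in the basis $(\hat{\bm r},\bm e_1\times\hat{\bm r},\bm e_1)$. We use it with $\xi=1+2h$ in the inertial range, and with $\xi=2$ in the viscous range. The transverse pair $(\bm r,\bm p)$ obeys a closed equation with coefficients of at most linear growth.

While $N>0$, the zeros of $\bm r(s)$ are simple and hence isolated. At a time $s$ after such a zero, the Lipschitz constant of the noise coefficient near the path is $O(s^{\xi/2-1})$. This is square integrable, so Gronwall's inequality gives pathwise uniqueness, as in \cite{Gomez}. Likewise $\omega$ is integrable along the path, so It\^o's formula and Eq.~\eqref{key} still apply. Thus $N^{-\mu}$ is a supermartingale and $N$ never reaches zero. The solution from any point with $N>0$ is a Feller process.

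Away from $\bm r=0$ the noise is nondegenerate in $\bm p$, and H\"ormander's condition holds \cite{Hormander}. The process killed on leaving a small ball in that region thus has a continuous transition density. At some time this density is bounded below on $U\times U'$, for suitable open sets $U,U'$. Every smooth curve $\bm r(s)$ that avoids the origin solves the associated control equation, and the process leaves $\bm r=0$ at once. By the support theorem \cite{support}, $U$ is reached with positive probability from every point with $N>0$. For $\xi=2$, a similar argument appears in \cite{GHW}.

We pass to limits by the standard martingale-problem argument \cite{SV}. Suppose that continuous semimartingales have tight initial values, and that their drifts and covariance rates converge locally uniformly to those of Eq.~\eqref{limit}. Then they are tight, and every limit point solves that equation.

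Consider first the viscous range. For $\xi=2$ the transverse equation is linear and $\omega=1$. The direction of $(\bm r,\bm p)$ is a Feller process on the compact surface $N=1$. Its invariant measure is unique, since each invariant measure dominates a multiple of the projection of Lebesgue measure on $U'$. The time average of the continuous function $\frac12{\cal L}\ln N$ therefore converges in expectation to a constant $\lambda_0$, uniformly in the initial direction. We now show the following, stated in the original units.

\emph{Let $\lambda=\lambda_0D_\eta^{1/3}$. If $\lambda t\to\infty$ and $\lambda t\le(1-\delta)\ln(\eta/r_0)$ for a fixed $\delta>0$, then in probability}
\begin{equation}
\frac1{\lambda t}\ln\frac{|\bm R(t)|+|\bm V(t)|/\lambda}{r_0}\to1,\qquad\text{and}\qquad \frac14\le\lambda_0\le1.
\label{lyap}
\end{equation}

The bounds on $\lambda_0$ are Eq.~\eqref{key}. In the units of the proof $t\le Ct_0\ln(1/t_0)\to0$, so we may take $s_0=4t$ and $L=\phi(r_0)^2(\eta/r_0)^{2-\delta}$. Before $T'$ we have $r=o(\eta)$ and $\Omega\asymp\lambda$. Measure time in the unit $D_\eta^{-1/3}$, and divide $(D_\eta^{1/3}\bm r,\bm p)$ by the value of $\sqrt N$ at any chosen moment. By Eq.~\eqref{small}, the coefficients then converge to those of the linear equation, uniformly in the past. We continue the process after $T'$ by that equation, and replace $N$ by its quadratic form, which changes it by a factor $1+o(1)$.

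Now cut time into blocks of a large fixed length $A$. The increment of $\frac12\ln N$ over a block has bounded conditional variance. Its conditional mean is $A\lambda_0+o(A)$ when the limit along the sequence is followed by $A\to\infty$. Doob's inequality gives
\[
\sup_{s\le2t}\big|\ln[N(s)/N_0]-2\lambda s\big|=o(\lambda t)\quad\text{in probability}.
\]
In particular, the level $L$ is not reached before $(1+\delta/4)t$. The lower bound in Eq.~\eqref{lyap} follows from $|\bm Q|+|\bm Y|/\lambda\ge c\sqrt N/\lambda$, $\sqrt{N_0}\asymp\lambda r_0$ and Eq.~\eqref{equal}. The upper bound follows from Eq.~\eqref{YQ} with $L'=N_0e^{2(1+\delta')\lambda t}$ and $\delta'>0$ arbitrarily small.

In K41, $\lambda\propto w^{-1/3}\eta^{-1/9}$, that is $\lambda\tau\sim{\rm St}^{1/6}$. This is the ${\rm St}^{-5/6}$ law at a given drift. The value $\lambda_0\approx2$, quoted in the preprint \cite{FH} for the same normalization, is excluded.

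We proceed to the inertial range, $\xi<2$. Equation~\eqref{limit} is invariant under $s\to\sigma s$, $\bm Q\to\sigma^\alpha\bm Q$, $\bm Y\to\sigma^{\alpha-1}\bm Y$. We first show that its solutions have a limit law when the starting point tends to the origin with $N>0$. General results of this type are in \cite{KRSY}, but here a direct coupling suffices.

The probability of entering $U$ before $T(\Lambda)$ is lower semicontinuous in the starting point. It increases with $\Lambda$ and is positive for large $\Lambda$. By compactness, one $\Lambda$ makes it at least $c$ on the whole surface $N=1$. The lower bound on the density then shows that the hitting distributions of $N=\Lambda$, from all points of $N=1$, have a common part of mass $c'>0$.

By scaling, two transverse solutions started below the level $L\Lambda^{-j}$ can be coupled so that, with probability at least $1-(1-c')^j$, they hit $N=L$ at the same point and agree afterwards. As in Eq.~\eqref{escape}, their hitting times have mean at most $CL^\gamma$, and $\langle\sup p^2\rangle\le CL$ before those times. The laws of the paths are tight, so a small time shift has a small effect. Letting $j\to\infty$ and then $L\to0$ shows that these laws form a Cauchy family. Given $\bm r(s)$, the longitudinal component is Gaussian with a covariance continuous in $\bm r(\cdot)$, so it converges too.

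We call the limit $(\bm\Xi,\dot{\bm\Xi})$. It solves Eq.~\eqref{limit} from the origin, and its law depends only on $h$. All its moments are finite, by linear growth. Since the limit does not depend on how the origin is approached, $\bm\Xi(\sigma s)$ has the law of $\sigma^\alpha\bm\Xi(s)$. The supermartingale bound gives
\[
{\rm Prob}\big[\inf\nolimits_{s'\ge s}N(s')<L'\big]\le CL^\gamma/s+(L'/L)^\mu\qquad\text{for all }L'<L,
\]
so $N>0$ at all positive times. The zeros of $\bm r$ are then isolated, and self-similarity implies $\bm\Xi(1)\ne0$ almost surely. We can now state the main result, again in the original units.

\emph{Assume Eq.~\eqref{hyp}, and let the observation time $\varepsilon$ satisfy $t_0\ln(2+\eta/r_0)\ll\varepsilon\ll w$. Then}
\begin{equation}
\frac{\big(\bm R(\varepsilon s),\ \varepsilon\bm V(\varepsilon s)\big)}{(D\varepsilon^3)^{1/(1-2h)}}\ \Longrightarrow\ \big(\bm\Xi(s),\dot{\bm\Xi}(s)\big)
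\label{main}
\end{equation}
\emph{in distribution, as continuous processes on bounded intervals of $s\ge0$, with $D$ given by Eq.~\eqref{D}.}

For the proof we return to the units in which $D=1$ and $\varepsilon\to0$. We take $s_0=\sqrt\varepsilon$ and $L=(\delta\varepsilon)^{1/\gamma}$, with $\delta>0$ fixed. Since $\phi(r_0)^2\ge c\eta^{1/\alpha\gamma}\min(1,r_0/\eta)^2$,
\[
\eta^{1/\alpha}\ln[L/\phi(r_0)^2]\le C\eta^{1/\alpha}\big[\ln(\varepsilon/\eta^{1/\alpha})+\ln(2+\eta/r_0)\big]=o(\varepsilon).
\]
Thus Eq.~\eqref{escape} gives $\langle T'\rangle\le C\delta\varepsilon+o(\varepsilon)$. In particular, $T'=T(L)$ and $s_*=s_0$ outside an event of probability $O(1/M)+o(1)$.

Rescale $s$, $\bm Q$ and $\bm Y$ by $\varepsilon$, $\varepsilon^\alpha$ and $\varepsilon^{\alpha-1}$. By Eqs.~\eqref{escape} and \eqref{YQ}, both the duration and the size of the rescaled path before $T'$ tend to zero in probability, when the limit along the sequence is followed by $\delta\to0$. At $T(L)$ the rescaled state is tight, and the rescaled $N$ equals $\delta^{1/\gamma}$.

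From that moment we use Eq.~\eqref{Langevin}, dropping the error terms after $s_*$. After rescaling, the drift errors are $O[\varepsilon(|\bm Q|+|\bm Y|)]$ and the noise error is $O(s_0\sqrt a+\varepsilon^{3/2}|\bm Q|)$. The viscous scale becomes $\eta/\varepsilon^\alpha\to0$. Every limit point therefore solves Eq.~\eqref{limit}, from a random point with $N>0$ that approaches the origin as $\delta\to0$. By the construction of $\bm\Xi$, its law then tends to that of $(\bm\Xi,\dot{\bm\Xi})$. Letting $M\to\infty$ and using Eq.~\eqref{equal} proves Eq.~\eqref{main}.

The limit law obeys exact relations. Equation~\eqref{limit} gives $d^2\langle\Xi^2\rangle/ds^2=2\langle\dot\Xi^2\rangle$. It also shows that the longitudinal and the transverse parts of $\langle\dot\Xi^2\rangle$ grow at the same rate $(2+\xi)\langle|\bm\Xi_\perp|^\xi\rangle$. By self-similarity, at $s=1$,
\[
\langle\Xi_1^2\rangle=\langle\Xi_\perp^2\rangle=\frac{(2+\xi)\langle|\bm\Xi_\perp|^\xi\rangle}{\alpha(2\alpha-1)(2\alpha-2)},\qquad
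\langle\dot\Xi^2\rangle=\alpha(2\alpha-1)\langle\Xi^2\rangle.
\]
The variance along the drift is thus twice that in each transverse direction, although the longitudinal separation has no effect on the noise. Jensen's inequality $\langle|\bm\Xi_\perp|^\xi\rangle\le\langle\Xi_\perp^2\rangle^{\xi/2}$ closes the first relation. In K41 we find
\begin{equation}
0<\langle\Xi^2(1)\rangle^{1/2}\le\sqrt2\,(11/7344)^3<5\cdot10^{-9},\qquad D\approx1.457\,c_2/w\tau^2.
\label{rms}
\end{equation}
Take $c_2=2{\cal E}^{2/3}$, where ${\cal E}$ is the energy flux, together with the values $w=({\cal E}\tau)^{1/2}$ and $l_\tau={\cal E}^{1/2}\tau^{3/2}$ of \cite{FH}. The root mean square of the limit law is then below $1.2\cdot10^{-7}\,l_\tau(t/\tau)^9$.

Finally, we let the initial velocity $\bm w$ be random and independent of the flow. We assume that its density $\rho$ is bounded, and continuous and positive at zero, as for a Maxwellian. We take $\bm R(0)\perp\bm w$ and $\bm V(0)=0$, and let $t\to0$ with $\eta\le r_0\ll t^\alpha$. Equation~\eqref{main} applies at each $\bm w\ne0$. Hence $|\bm R(t)|/t^\alpha$ converges in law to $Z=(D_1/w)^{\alpha/3}|\bm\Xi(1)|$, where $D_1=wD$ is a constant. By dominated convergence,
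\[
{\rm Prob}(Z>x)\simeq\frac{4\pi}3\rho(\bm0)D_1^3\,\big\langle|\bm\Xi(1)|^{9/\alpha}\big\rangle\,x^{-9/\alpha},\qquad x\to\infty.
\]
In K41 the tail is $1/x$, so even the mean of $Z$ is infinite. The cause is that slow pairs stay longer in each eddy and separate faster.

Because Eq.~\eqref{main} allows $w\to0$, we can quantify the effect on the moments. Choose $c$ with ${\rm Prob}[D_1^{\alpha/3}|\bm\Xi(1)|>c]>1/2$. There is a constant $C$ such that, for all small $t$ and all $Ct\le w\le1$,
\[
{\rm Prob}\big[\,|\bm R(t)|>c\,(t^3/w)^{\alpha/3}\ \big|\ \bm w\big]\ge1/2.
\]
Otherwise some sequence with $t/w\to0$ would contradict Eq.~\eqref{main}. Integration over $\bm w$ gives $\langle|\bm R|^n\rangle\ge c\int_{Ct}^c(t^3/w)^{n\alpha/3}w^2dw$. For $n>9/\alpha$ this is at least $ct^{3+2n\alpha/3}$, which is much larger than $t^{n\alpha}$. In K41,
\begin{equation}
\langle|\bm R(t)|\rangle\ge c\,t^9\ln(1/t),\qquad \langle|\bm R(t)|^n\rangle\ge c\,t^{3+6n}\quad\text{for }n>1.
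\label{anomaly}
\end{equation}
In particular $\langle R^2\rangle\ge ct^{15}$, whereas the law $R\sim t^9$ would give $t^{18}$.

In summary, the relative motion of drifting heavy particles in the flow \eqref{flow} obeys a Langevin equation whose errors are controlled uniformly in the viscous scale. Below that scale the pair separates at the rate $\lambda_0D_\eta^{1/3}$, with $1/4\le\lambda_0\le1$. Above it the pair forgets its initial state and follows a universal self-similar process, for every H\"older exponent $0<h<1/2$. Once the drift is averaged over, typical pairs and moments scale differently, although the flow has no intermittency. The results concern times shorter than the time over which the drift changes, so Eq.~\eqref{lyap} is a finite-time exponent. We have not proved upper bounds matching Eq.~\eqref{anomaly}. Its exponent $3+6n$ reflects the smooth change of the drift in this model, and may differ in Navier--Stokes turbulence, where eddies sweep each other. The threshold $n=1$ comes only from the factor $w^{-3}$ in Eq.~\eqref{main} and the volume of small drift velocities, and we expect it to persist there.

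\end{document}
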